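\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\begin{center}
{\LARGE\bf Holomorphic Quotients of Toric Varieties}

\medskip

{\LARGE\bf by Arbitrary Subgroups of the Big Torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $H$ be any subgroup, algebraic or not, of the big torus of a complex toric variety $X$. We describe all $H$-invariant holomorphic maps from $X$ to Hausdorff complex spaces. Among the equivariant maps there is a universal one, which for a subtorus is the toric quotient of A'Campo-Neuen and Hausen. Arbitrary maps are governed by a finer object, a fan with missing faces, which we construct by a finite procedure. A categorical quotient in the category of complex spaces exists if and only if no face is missing. This can fail even if the toric quotient is categorical among algebraic varieties, and five is the smallest dimension of $X$ in which that happens.
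\end{abstract}

\section*{Introduction}

Let $X$ be a complex toric variety with acting torus $T$. For every subtorus $H\subset T$, A'Campo-Neuen and Hausen \cite{AH1} constructed the {\it toric quotient}, an $H$-invariant toric morphism through which all others factor. Their theorem is restricted in two ways: the group has to be a subtorus, and the maps have to be toric.

Later work weakened the second restriction within algebraic geometry. The toric quotient is universal for invariant regular maps to varieties if $\dim T/H\le 2$, see \cite{AH2}. The same holds if the fan of $X$ has convex support, or if the toric quotient is weakly proper and of dimension $\dim T/H$, see \cite{A}. Quotients in the category of divisorial varieties are determined in \cite{AH3}. On the analytic side, Cartan's theory of proper equivalence relations \cite{Ca} applies to compact $X$, whereas \cite[Section~5]{AH2} contains a $\CC^*$-action on a noncompact toric fourfold with no categorical quotient among complex spaces. For non-algebraic $H$, Battisti \cite{Ba} and Ishida \cite{Is} use fans to describe compact orbit spaces of free proper actions on smooth toric varieties.

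In this article we remove both restrictions. The group $H$ is an arbitrary subgroup of $T$, nothing is assumed about its action, and we admit all holomorphic maps to Hausdorff complex spaces. Our first result contains the existence of toric quotients as a special case (see Theorem \ref{equiv}):

\medskip

{\it For every subgroup $H\subset T$ there is an $H$-invariant $T$-equivariant holomorphic map on $X$ through which all such maps factor uniquely.}

\medskip

If equivariance is dropped, then a universal map need not exist. But it always exists as a germ, and this settles the existence problem (see Theorems \ref{germ} and \ref{fanversion}):

\medskip

{\it There is an $H$-invariant holomorphic map $q\colon X\to U$ to a normal complex space such that the $H$-invariant holomorphic maps on $X$ correspond bijectively to the germs of holomorphic maps along $q(X)$. The set $q(X)$ is described by a finite set $\Sigma$ of cones. A categorical quotient in the category of complex spaces exists if and only if $\Sigma$ contains all faces of its cones.}

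\medskip

We call $\Sigma$ the {\it partial quotient fan}. Even for a subtorus, it cannot in general be recovered from the quotient fan of \cite{AH1}, because its missing faces may cross each other. As a result, the analytic problem has a different answer from the algebraic one (see Proposition \ref{three} and Example \ref{fivefold}):

\medskip

{\it There is a smooth toric fivefold with an action of a one-dimensional subtorus such that all invariant regular maps to varieties are constant, although an invariant holomorphic map to a complex manifold separates the general orbits. This action has a categorical quotient among varieties, but none among complex spaces. If $\dim X\le4$, then every surjective toric quotient is categorical among complex spaces.}

\medskip

Our procedure for constructing $\Sigma$ is modelled on the algorithm of \cite{AH1}. The fact that an invariant map identifies the orbits of overlapping cones is taken from \cite[Section~2]{AH2} and \cite[Section~3]{A}. Germs along a subset are an analytic counterpart of Bia\l ynicki-Birula's dense constructible subsets \cite{BB}, which were used as quotients in \cite{Ce} and \cite{ACH}. For non-algebraic groups, our notion of a fan extends that of \cite{Ba} and \cite{Is}. The main work lies in three extension rules for holomorphic maps (Proposition \ref{rules}). They rest on the classical Laurent series argument for Reinhardt domains.

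\section{Holomorphic Quotients}

Throughout, $X$ is the normal complex toric variety of a finite fan $\Delta$ in a lattice $N$, see \cite{Fu}. We identify its torus $T$ with the open orbit and fix a subgroup $H\subset T$. Varieties are separated, and complex spaces are Hausdorff unless stated otherwise.

We often use the identity theorem: holomorphic maps from a connected normal complex space to a complex space coincide if they do so on a nonempty open set. For a subset $S$ of a complex Lie group, $\langle S\rangle$ denotes the smallest closed complex Lie subgroup containing $S$. The translations preserving a holomorphic map on the group form a closed subgroup with complex Lie algebra. So an $S$-invariant holomorphic map is $\langle S\rangle$-invariant.

\begin{definition}
Let $q\colon X\to U$ be an $H$-invariant holomorphic map to a complex space.
\begin{enumerate}
\item We call $q$ a {\it categorical quotient} if every $H$-invariant holomorphic map $f\colon X\to Z$ to a complex space equals $\tilde f\circ q$ for a unique holomorphic map $\tilde f\colon U\to Z$.
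\item We call $q$ an {\it equivariant quotient} if it has the corresponding property in the category of complex spaces with holomorphic $T$-action and $T$-equivariant holomorphic maps.
\item We call $q$ a {\it quotient germ} if every $f$ as in (i) equals $\tilde f\circ q$ for a holomorphic map $\tilde f$ from an open neighbourhood of $q(X)$ to $Z$, and the germ of $\tilde f$ along $q(X)$ is unique.
\end{enumerate}
\end{definition}

\begin{theorem}\label{equiv}
For every subgroup $H\subset T$ there is an equivariant quotient. If $H$ is a subtorus, then it is the toric quotient.
\end{theorem}

\begin{theorem}\label{germ}
For every subgroup $H\subset T$ there is a quotient germ $q\colon X\to U$ with $U$ normal. A categorical quotient exists if and only if $q(X)$ is open in $U$. In that case $q\colon X\to q(X)$ is both the categorical and the equivariant quotient.
\end{theorem}

To construct these quotients we need fans for the groups $G=T/\widehat H$, where $\widehat H$ is a closed complex Lie subgroup. The letter $G$ always stands for a group of this kind, and $\mathfrak g$ for its Lie algebra. Set
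$$N_G:=\{v\in\mathfrak g;\ \exp(2\pi i v)=1\}.$$
This is a discrete subgroup of $\mathfrak g$, and each $v\in N_G$ defines a homomorphism $\lambda_v\colon\CC^*\to G$, $e^z\mapsto\exp(zv)$. Let $N_G^\RR\subset\mathfrak g$ be the real span of $N_G$. Then $K_G:=\exp(iN_G^\RR)$ is compact, and the projection
$$\ell\colon\mathfrak g\to V_G:=\mathfrak g/iN_G^\RR$$
induces an isomorphism $G/K_G\cong V_G$. If $G$ is an algebraic torus, then $\ell$ maps $N_G^\RR$ isomorphically onto $V_G$. In general it is not injective on $N_G^\RR$, and we have $\exp(\CC w)\subset K_G$ for $w\in N_G^\RR\cap\ker\ell$. The differential of a holomorphic homomorphism $G\to G'$ maps $N_G$ to $N_{G'}$ and induces a linear map $V_G\to V_{G'}$.

A {\it cone} is a convex cone $\sigma\subset N_G^\RR$ generated by finitely many vectors of $N_G$. We write $\sigma^\circ$ for its relative interior and $\Lin\sigma$ for its real span, and we put
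$$G_\sigma:=\exp(\Lin\sigma+i\Lin\sigma),\qquad K_\sigma:=\exp(i\Lin\sigma).$$
The group $K_\sigma$ is compact. We call $\sigma$ {\it admissible} if it is strictly convex and $\ell$ is injective on $\Lin\sigma$.

Let $\sigma$ be admissible. Then $(N_G\cap\Lin\sigma)\otimes\CC^*\to G$ is injective and proper, so its image $G_\sigma$ is an algebraic torus and closed in $G$. Let $A_\sigma$ be the affine toric variety with torus $G_\sigma$ and cone $\sigma$. The fibre bundle
$$Y_\sigma:=G\times_{G_\sigma}A_\sigma$$
over $G/G_\sigma$ is a normal complex space with a $G$-action. It contains $G$ as the complement of a nowhere dense analytic set. The fixed point of $A_\sigma$ gives a point $y_\sigma\in Y_\sigma$, whose orbit we denote by $O_\sigma$. For $G=T$, the space $Y_\sigma$ is the usual affine toric variety $X_\sigma$.

The following facts carry over from the fibres. For each face $\varrho$ of $\sigma$, the space $Y_\varrho$ is open in $Y_\sigma$. The $O_\varrho$ are the orbits of $Y_\sigma$, and each has $O_\sigma$ in its closure. A homomorphism $G\to G'$ whose differential maps $\sigma$ into an admissible cone $\tau$ extends to an equivariant holomorphic map $Y_\sigma\to Y_\tau$. If $\sigma^\circ$ is mapped into $\tau^\circ$, then $y_\sigma$ is mapped to $y_\tau$.

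\begin{definition}
A {\it partial fan} in $G$ is a finite set $\Sigma$ of admissible cones, containing $\{0\}$, such that for all $\sigma,\tau\in\Sigma$
$$\ell(\sigma^\circ)\cap\ell(\tau)\neq\emptyset\quad\Longrightarrow\quad\sigma\text{ is a face of }\tau .$$
It is a {\it fan} if it contains all faces of its cones.
\end{definition}

For an algebraic torus, these fans are the usual ones. Given a partial fan $\Sigma$, glue any two of the spaces $Y_\sigma$, $\sigma\in\Sigma$, along the union of the $Y_\varrho$ with $\varrho$ a common face. We obtain a normal complex $G$-space $Y_\Sigma$, which need not be Hausdorff. Its subset
$$Q_\Sigma:=\bigcup_{\sigma\in\Sigma}O_\sigma$$
is open if and only if $\Sigma$ is a fan, and then $Q_\Sigma=Y_\Sigma$.

\begin{lemma}\label{hausdorff}
The set $Q_\Sigma$ has a Hausdorff open neighbourhood in $Y_\Sigma$. In particular, $Y_\Sigma$ is Hausdorff if $\Sigma$ is a fan.
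\end{lemma}

\begin{proof}
Call $\sigma,\tau\in\Sigma$ incomparable if neither is a face of the other. For such a pair, let $u$ be a linear form in the relative interior of the dual of $\kappa:=\ell(\sigma)-\ell(\tau)$. Then $\kappa\cap u^\perp=\kappa\cap-\kappa$. If $u$ vanished at some $a\in\ell(\sigma^\circ)$, then $-a=a'-b$ with $a'\in\ell(\sigma)$ and $b\in\ell(\tau)$. This would give $b=a+a'\in\ell(\sigma^\circ)\cap\ell(\tau)$, which is impossible. Thus $u>0$ on $\ell(\sigma^\circ)$, and likewise $u<0$ on $\ell(\tau^\circ)$.

Define homomorphisms $G\to\RR_{>0}$ by $h_{\sigma\tau}(\exp\xi):=e^{u(\ell(\xi))}$ and $h_{\tau\sigma}:=1/h_{\sigma\tau}$. On $G_\sigma$, the function $h_{\sigma\tau}$ is a nonempty product of positive real powers of absolute values of nontrivial characters which are regular on $A_\sigma$. So it extends continuously to $Y_\sigma$ and vanishes on $O_\sigma$. The same holds for $h_{\tau\sigma}$ on $Y_\tau$. Hence
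$$U_\sigma:=\{y\in Y_\sigma;\ h_{\sigma\tau}(y)<1\text{ for all $\tau\in\Sigma$ incomparable with }\sigma\}$$
is an open neighbourhood of $O_\sigma$. If $\sigma$ and $\tau$ are incomparable, then $U_\sigma\cap U_\tau$ misses the dense set $G$ and so is empty. Otherwise $U_\sigma\cup U_\tau$ lies in one of the Hausdorff spaces $Y_\sigma$, $Y_\tau$. Therefore the union of the $U_\sigma$ is Hausdorff.
\end{proof}

We shall prove Theorem \ref{germ} in the following explicit form.

\begin{theorem}\label{fanversion}
There are a closed complex Lie subgroup $\widehat H\supset H$ of $T$ and a partial fan $\Sigma$ in $G=T/\widehat H$ with the following properties.
\begin{enumerate}
\item The projection $T\to G$ extends to an equivariant holomorphic map $q\colon X\to Y_\Sigma$ with image $Q_\Sigma$.
\item For every Hausdorff open neighbourhood $U$ of $Q_\Sigma$, the map $q\colon X\to U$ is a quotient germ.
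\item A categorical quotient exists if and only if $\Sigma$ is a fan.
\end{enumerate}
If $H$ is a subtorus, then so is $\widehat H$.
\end{theorem}

\section{Computation of the Partial Quotient Fan}

The following procedure operates on a quotient $G$ of $T$ and a family of cones $\gamma_\sigma\subset N_G^\RR$ indexed by the cones $\sigma\in\Delta$. At each stage, $P\colon N^\RR\to N_G^\RR$ denotes the map induced by $T\to G$.

\bigskip

{\it Initialization.}\enspace Set $G:=T/\langle H\rangle$ and $\gamma_\sigma:=P(\sigma)$ for all $\sigma\in\Delta$.

\bigskip

{\it Loop.}\enspace Perform the following steps, in any order, as long as one of them applies.
\begin{itemize}
\item[(A)] If some $\gamma_\sigma$ is not admissible, choose a nonzero vector $w$ in $N_G\cap\gamma_\sigma\cap-\gamma_\sigma$ or in $\Lin\gamma_\sigma\cap\ker\ell$. Replace $G$ by $G/\langle\exp(\CC w)\rangle$ and all cones by their images.
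\item[(B)] If $\ell(\gamma_\sigma^\circ)$ meets $\ell(\gamma_\tau)$ and $\gamma_\sigma\not\subset\gamma_\tau$, replace $\gamma_\tau$ by $\gamma_\sigma+\gamma_\tau$.
\item[(C)] If $\gamma_\sigma$ is contained in $\gamma_\tau$ but is not a face of it, replace $\gamma_\sigma$ by the smallest face of $\gamma_\tau$ containing it.
\end{itemize}

{\it Output.}\enspace Return $G$ and $\Sigma:=\{\gamma_\sigma;\ \sigma\in\Delta\}$.

\bigskip

In contrast to the algorithm of \cite{AH1}, a newly created face does not enlarge other cones unless it is itself one of the $\gamma_\sigma$. If $H$ is a subtorus, then $G$ remains a quotient of $T$ by a subtorus, and all steps are computations with rational cones.

\begin{proposition}\label{procedure}
Let $r$ be the number of rays of $\Delta$. The loop stops after at most $\dim T+r\cdot\#\Delta$ steps. The output $\Sigma$ is a partial fan whose cones are generated by images of rays of $\Delta$, and $P(\sigma^\circ)\subset\gamma_\sigma^\circ$ holds for all $\sigma\in\Delta$.
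\end{proposition}

\begin{proof}
A face of a cone is generated by those generators that it contains. So at each stage, $\gamma_\sigma$ is generated by images of rays of $\Delta$. Consider the number of pairs $(\sigma,\varrho)$, where $\sigma\in\Delta$ and $\varrho$ is a ray of $\Delta$ with $P(\varrho)\subset\gamma_\sigma$. It never decreases, and it increases in steps (B) and (C). Step (A) lowers $\dim G$. This gives the bound.

Next we claim that at each stage
$$P(\sigma)\subset\gamma_\sigma,\qquad\ell(P(\sigma^\circ))\subset\ell(\gamma_\sigma^\circ).$$
Step (A) preserves these inclusions, because linear maps commute with taking relative interiors. In step (C) the old relative interior lies in the new one. In step (B), choose $v\in\gamma_\sigma^\circ$ and $v'\in\gamma_\tau$ with $\ell(v)=\ell(v')$. For $w\in\gamma_\tau^\circ$ and small $\varepsilon>0$ we have
$$\ell(w)=\ell\bigl(\varepsilon v+(w-\varepsilon v')\bigr)\in\ell(\gamma_\sigma^\circ+\gamma_\tau^\circ)=\ell\bigl((\gamma_\sigma+\gamma_\tau)^\circ\bigr).$$
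This proves the claim.

When the loop stops, all cones are admissible. So the claim yields $P(\sigma^\circ)\subset\gamma_\sigma^\circ$, and in particular $\gamma_{\{0\}}=\{0\}$. Since neither (B) nor (C) applies, $\Sigma$ is a partial fan.
\end{proof}

For the equivariant quotient we let all faces take part, as in \cite{AH1}. We keep step (A) and use, in place of (B) and (C), the step
\begin{itemize}
\item[(B$'$)] If $\varrho$ is a face of some $\gamma_\sigma$ such that $\ell(\varrho^\circ)$ meets $\ell(\gamma_\tau)$ and $\varrho\not\subset\gamma_\tau$, replace $\gamma_\tau$ by $\varrho+\gamma_\tau$.
\end{itemize}

\begin{proposition}\label{procedure2}
The loop formed by {\rm(A)} and {\rm(B$'$)} stops, and the faces of the resulting cones $\gamma_\sigma$ form a fan $\widetilde\Delta$. Moreover, $P(\sigma)\subset\gamma_\sigma$ for all $\sigma\in\Delta$.
\end{proposition}

\begin{proof}
Finiteness and the inclusions follow as before. Let $\varrho$ and $\varrho'$ be faces of final cones $\gamma$ and $\gamma'$ such that $\ell(\varrho^\circ)$ meets $\ell(\varrho')$. As (B$'$) does not apply, $\varrho\subset\gamma'$. Let $\varrho''$ be the face of $\gamma'$ whose relative interior contains $\varrho^\circ$. Since $\ell$ is injective on $\gamma'$, this relative interior meets $\varrho'$, so $\varrho''$ is a face of $\varrho'$. Again because (B$'$) does not apply, $\varrho''\subset\gamma$. The relative interior of $\varrho''$ meets the face $\varrho$ of $\gamma$, whence $\varrho''\subset\varrho$. Thus $\varrho=\varrho''$ is a face of $\varrho'$.
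\end{proof}

\begin{example}
Let $X=\CC^2\setminus\{0\}$, and let $H$ be generated by one element $(a,b)$ with $|a|<1$. Initially $G=T/H$ and $V_G=\RR^2/\RR w$, where $w=(\log|a|,\log|b|)$. If $|b|<1$, then the two rays have opposite images in $V_G$. No step applies, and $Y_\Sigma$ is the Hopf surface $X/H$.

If $|b|>1$, then the two rays have the same image, and (B) replaces them by $\cone(e_1,e_2)$. This cone is not admissible, and (A) divides out $\langle\exp(\CC w)\rangle$. In effect $H$ is replaced by its Zariski closure. If $a^mb^n=1$ for some positive integers $m,n$, then $q$ is the map $z\mapsto z_1^mz_2^n$ onto $\CC$ for the smallest such pair. Otherwise $q$ is constant.
\end{example}

\section{Extension of Invariant Maps}

We have to show that each step of the procedure is forced on every invariant holomorphic map. Fix a holomorphic map $f\colon G\to Z$ to a complex space. Since it factors through the reduction of $Z$, we may assume $Z$ to be reduced.

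Suppose that an open set $W\subset Z$ is identified with a closed analytic subset of the open unit ball of some $\CC^m$. The intersection of $W$ with a closed Euclidean ball inside the unit ball will be called a {\it ball} of $Z$. Balls are compact, and each point has a neighbourhood basis consisting of balls.

For an arbitrary cone $\sigma$ consider the semigroup
$$G(\sigma):=\exp(-\sigma+i\Lin\sigma).$$
If $v_1,\dots,v_k\in N_G$ generate $\sigma$, then the homomorphism
$$\lambda\colon(\CC^*)^k\to G,\qquad s\mapsto\lambda_{v_1}(s_1)\cdots\lambda_{v_k}(s_k)$$
maps $(S^1)^k$ onto $K_\sigma$ and $\{0<|s_j|\le1\text{ for all }j\}$ onto $G(\sigma)$.

A {\it $\sigma$-tail} at $g\in G$ is a set $D\exp(-w)G(\sigma)$, where $D$ is an open neighbourhood of $g$ and $w\in\sigma$. The $\sigma$-tails at $g$ are open and form a filter base. Let $\Omega_\sigma$ be the set of all $g$ such that $f$ converges along this filter base, and denote the limit by $f_\sigma(g)$. We call $\sigma$ {\it $f$-regular} if $\Omega_\sigma=G$. For $v\in\sigma^\circ$, the tails with $w=rv$, $r>0$, are cofinal. In particular,
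\begin{equation}\label{limit}
f(g_n\exp(-r_nv))\to f_\sigma(g)\qquad\text{if }g_n\to g\in\Omega_\sigma,\ r_n\to\infty .
\end{equation}

\begin{lemma}\label{basic}
Let $\sigma$ be a cone.
\begin{enumerate}
\item If $D\subset G$ is open and $f(D\,G(\sigma))$ lies in a ball, then $D\,G_\sigma\subset\Omega_\sigma$. The set $\Omega_\sigma$ is open, $f_\sigma$ is holomorphic, and both are $G_\sigma$-invariant.
\item If $\sigma$ is admissible, then $g\in\Omega_\sigma$ if and only if $f$ extends holomorphically to a neighbourhood of $g\cdot y_\sigma$ in $Y_\sigma$.
\item If $\Omega_\sigma\ne\emptyset$, then $\Omega_\varrho\neq\emptyset$ for every face $\varrho$ of $\sigma$.
\item If $\sigma$ is $f$-regular and $f$ descends to a map $f'$ on a quotient group $G'$ of $G$, then the image of $\sigma$ is $f'$-regular.
\item Let $\sigma$ be $f$-regular, let $C\subset G$ be a compact connected subgroup, and suppose that $f_\sigma(gC)$ lies in the interior of a ball $B$. Then $f$ maps some tail $D\exp(-w)G(\sigma)$ at $g$ into $B$, where $D$ is connected and $C$-invariant. We may take $D$ inside any given neighbourhood of $gC$.
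\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\Lin\sigma=\sigma-\sigma$, the tails at $g$ and at $tg$ generate the same filter for $t\in G_\sigma$. This gives the invariance. Suppose that $f(D\,G(\sigma))$ lies in a ball. By Riemann's extension theorem, $F(g,s):=f(g\lambda(s))$ extends holomorphically to the product of $D$ with the open unit polydisc. Hence $D\subset\Omega_\sigma$ and $f_\sigma=F(\,\cdot\,,0)$ on $D$. At every point of $\Omega_\sigma$ some tail is mapped into a ball, so the remaining assertions follow.

(ii) The sets $\exp(-w)G(\sigma)$, $w\in\sigma$, generate the same filter as the traces on $G_\sigma$ of the neighbourhoods of the fixed point of $A_\sigma$. Since $G\times A_\sigma\to Y_\sigma$ is open, $g\in\Omega_\sigma$ means that $f$ has a limit at $g\cdot y_\sigma$. Now apply Riemann's extension theorem on the normal space $Y_\sigma$.

Assertions (iii) and (iv) follow from (i), because $G(\varrho)\subset G(\sigma)$, and because $G\to G'$ maps tails onto tails.

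(v) Cover $gC$ by finitely many open sets $D_j$ such that $f$ maps $D_j\exp(-w_j)G(\sigma)$ into $B$ for suitable $w_j\in\sigma$. Take $w:=\sum w_j$ and $D:=gCD_0$, where $D_0$ is a sufficiently small connected open neighbourhood of $1$.
\end{proof}

\begin{lemma}\label{laurent}
Let $v_1,\dots,v_k\in N_G$ generate $\sigma$, and let $\lambda$ be as above. Suppose that $f(gK_\sigma)$ lies in a ball $B\subset W\subset\CC^m$. Let $c_\alpha(g)\in\CC^m$, $\alpha\in\ZZ^k$, be the Fourier coefficients of $s\mapsto f(g\lambda(s))$ on $(S^1)^k$. Then the following are equivalent:
\begin{enumerate}
\item $f(g\,G(\sigma))\subset B$.
\item $f(gK_\sigma\lambda_{v_j}(z))\subset B$ for all $j$ and all $z$ with $0<|z|\le1$.
\item $c_\alpha(g)=0$ whenever $\alpha$ has a negative entry.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F(s):=f(g\lambda(s))$. Clearly (i) implies (ii). Assume (ii), and fix all variables except $s_j$ on the unit circle. Then $F$ is a bounded holomorphic function of $s_j$ on the punctured unit disc. So $c_\alpha(g)=0$ if $\alpha_j<0$.

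Assume (iii). Near $(S^1)^k$ the map $F$ takes values in $W$, and its Laurent series is a power series. This series defines a holomorphic map $\widetilde F\colon\Pi\to\CC^m$ on an open polydisc $\Pi$ containing the closed unit polydisc. By the maximum principle, $\widetilde F$ maps the latter into the Euclidean ball defining $B$. After shrinking $\Pi$, we may therefore assume that $\widetilde F(\Pi)$ lies in the open unit ball. Then $\widetilde F^{-1}(W)$ is an analytic subset of $\Pi$ with interior points, so it equals $\Pi$. Thus $\widetilde F$ is a holomorphic map to $Z$. By the identity theorem it agrees with $F$ on $\Pi\cap(\CC^*)^k$, and (i) follows.
\end{proof}

The next statement provides one rule for each step of the loop.

\begin{proposition}\label{rules}
Let $\sigma$ be an $f$-regular cone.
\begin{itemize}
\item[\rm(a)] If $w\in\sigma\cap-\sigma$ or $w\in\Lin\sigma\cap\ker\ell$, then $f$ is invariant under $\exp(\CC w)$.
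\item[\rm(b)] If $\tau$ is $f$-regular and $\ell(\sigma^\circ)$ meets $\ell(\tau)$, then $\sigma+\tau$ is $f$-regular.
\item[\rm(c)] If $\varrho$ is a cone with $\sigma^\circ\subset\varrho^\circ$ and $\Omega_\varrho\neq\emptyset$, then $\varrho$ is $f$-regular.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We first find a $\sigma$-tail $E$ which is invariant under $\exp(\CC w)$ and is mapped into a ball. If $w\in\sigma\cap-\sigma$, then every tail is invariant. In the other case, the closure $C$ of $\exp(\CC w)$ is compact. It lies in the closure of $G_\sigma$, so $f_\sigma$ is constant on $C$, and Lemma \ref{basic}(v) provides $E$. For $g\in E$, the map $z\mapsto f(g\exp(zw))$ is constant by Liouville's theorem. The identity theorem extends this to all $g\in G$.

\medskip

(b) Put $\gamma:=\sigma+\tau$, and choose $v\in\sigma^\circ$ and $v'\in\tau$ with $\ell(v)=\ell(v')$. The one-parameter group $\exp(\RR(v-v'))$ lies in the compact group $K_G$. So there are $r_n\to\infty$ such that $k_n:=\exp(r_n(v-v'))$ tends to $1$. We claim that for every $\tau$-tail $E$ and every ball $B$,
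\begin{equation}\label{tail}
f(E)\subset B\quad\Longrightarrow\quad f_\sigma(E)\subset B.
\end{equation}
Indeed, for $g\in E$ the points $gk_n\exp(-r_nv)=g\exp(-r_nv')$ lie in $E$, and their images tend to $f_\sigma(g)$ by \eqref{limit}.

By \eqref{tail}, the map $f_\sigma$ converges to $f_\tau(g)$ along the $\tau$-tails at any point $g$. Since $f_\sigma$ is $G_\sigma$-invariant and limits in $Z$ are unique, $f_\tau$ is $G_\sigma$-invariant as well. Hence it is invariant under the closure of $G_\gamma=G_\sigma G_\tau$. This closure contains the compact connected group
$$C:=\overline{K_\gamma\exp(\RR(v-v'))}.$$

Now fix $g\in G$. Choose balls $B_0$ and $B_1$ such that $f_\tau(g)$ lies in the interior of $B_0$, and $B_0$ in the interior of $B_1$. By Lemma \ref{basic}(v) there are a $C$-invariant open neighbourhood $D$ of $g$ and a vector $w\in\tau$ such that $f$ maps
$$E:=D\exp(-w)G(\tau)$$
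into $B_0$. By \eqref{tail} we have $f_\sigma(g\exp(-w)C)\subset B_0$. So Lemma \ref{basic}(v), applied to $\sigma$, yields a $C$-invariant open neighbourhood $D'\subset D$ of $g$ and an $r>0$ such that
$$f(D''G(\sigma))\subset B_1,\qquad\text{where }D'':=D'\exp(-w-rv).$$
As $D'$ is $C$-invariant, we also have $D''=D'\exp(-w-rv')$. Therefore $D''G(\tau)\subset E$, and $f(D''G(\tau))\subset B_1$.

The open set $D''$ is $K_\gamma$-invariant, and $\gamma$ is generated by lattice vectors of $\sigma$ and $\tau$. So condition (ii) of Lemma \ref{laurent} holds for $\gamma$ and $B_1$ at every point of $D''$. We conclude that $f(D''G(\gamma))\subset B_1$. Lemma \ref{basic}(i) gives $g\in D''G_\gamma\subset\Omega_\gamma$.

\medskip

(c) Choose $v\in\sigma^\circ$. By \eqref{limit}, we have $f_\varrho=f_\sigma$ on $\Omega_\varrho$. By the identity theorem, $f_\sigma$ is then $G_\varrho$-invariant on all of $G$. Since $G$ is connected, it suffices to show that $\Omega_\varrho$ is closed.

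Let $g$ be a point of its closure, and let $B$ be a ball with $f_\sigma(g)$ in its interior. By Lemma \ref{basic}(v), there is a $\sigma$-tail $E=D\exp(-w)G(\sigma)$ at $g$ such that $f(E)\subset B$, the set $D$ is connected and $K_\varrho$-invariant, and $f_\sigma(D)$ lies in the interior of $B$. The Fourier coefficients $c_\alpha$ of Lemma \ref{laurent}, formed with generators of $\varrho$, are holomorphic functions on the connected open set $E$.

Choose $g'\in D\cap\Omega_\varrho$. Then $f_\varrho(g')$ is an interior point of $B$. As $v\in\varrho^\circ$, there is an open neighbourhood $D'\subset D$ of $g'$ such that
$$f(D'\exp(-rv)G(\varrho))\subset B$$
for all large $r$. For large $r$ we also have $D'\exp(-rv)\subset E$. If $\alpha$ has a negative entry, then by Lemma \ref{laurent} the function $c_\alpha$ vanishes on this open subset, and hence on all of $E$. The same lemma now gives $f(E\,G(\varrho))\subset B$. Thus $g\in E\,G_\varrho\subset\Omega_\varrho$.
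\end{proof}

\begin{proof}[Proof of Theorems \ref{germ} and \ref{fanversion}]
Let $G$ and $\Sigma$ be the output of the first procedure of Section~2. By Proposition \ref{procedure}, the projection $T\to G$ extends to maps $X_\sigma\to Y_{\gamma_\sigma}$ which send the closed orbit onto $O_{\gamma_\sigma}$. If $\sigma$ is a face of $\tau\in\Delta$, then $P(\sigma^\circ)\subset\gamma_\sigma^\circ\cap\gamma_\tau$, so $\gamma_\sigma$ is a face of $\gamma_\tau$. Hence these maps glue together to an equivariant map $q\colon X\to Y_\Sigma$ with image $Q_\Sigma$. This proves \ref{fanversion}(i).

Let $f\colon X\to Z$ be holomorphic and $H$-invariant. We claim that at each stage of the procedure, $f|_T$ descends to a map on $G$, again denoted by $f$, and all $\gamma_\sigma$ are $f$-regular. Initially this holds by Lemma \ref{basic}(ii) and (iv). Step (A) preserves it by \ref{rules}(a) and \ref{basic}(iv), step (B) by \ref{rules}(b), and step (C) by \ref{basic}(iii) and \ref{rules}(c).

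By Lemma \ref{basic}(ii), the final map $f\colon G\to Z$ extends holomorphically near each point of $Q_\Sigma$. Since $G$ is dense in $Y_\Sigma$ and $Z$ is Hausdorff, the extensions glue together to a map $\tilde f$ on a neighbourhood of $Q_\Sigma$. The equation $f=\tilde f\circ q$ holds on $T$ and hence on $X$. It determines $\tilde f$ on $G$, and so it determines the germ of $\tilde f$. This proves \ref{fanversion}(ii). A Hausdorff neighbourhood $U$ exists by Lemma \ref{hausdorff}.

If $\Sigma$ is a fan, then $Q_\Sigma=U=Y_\Sigma$, and $q$ is a categorical quotient. It is also an equivariant quotient, because $\tilde f$ is equivariant whenever $f$ is.

Conversely, let $c\colon X\to C$ be a categorical quotient. Then $q=a\circ c$ for a unique holomorphic map $a\colon C\to U$. For $y\in U\setminus Q_\Sigma$, the map $q\colon X\to U\setminus\{y\}$ factors through $c$ as well, so uniqueness gives $y\notin a(C)$. Thus $a(C)\subset Q_\Sigma$. On the other hand, $c=b\circ q$ for a holomorphic map $b\colon U'\to C$ on an open neighbourhood $U'\subset U$ of $Q_\Sigma$. The map $a\circ b$ is the identity on the dense set $G$, so it is the inclusion of $U'$ in $U$. It follows that $U'=Q_\Sigma$. Hence $Q_\Sigma$ is open, and $\Sigma$ is a fan.
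\end{proof}

\begin{remark}
The output does not depend on the choices made in the loop. Indeed, the quotient germ is unique up to unique isomorphism of germs. It determines $G=q(T)$. It also determines each $\gamma_\sigma$, because a vector $v\in N_G$ lies in $\gamma_\sigma^\circ$ if and only if $\lambda_v(z)$ tends, for $z\to0$, to the image under $q$ of the distinguished point of $\sigma$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{equiv}]
Let $\widetilde\Delta$ be the fan of Proposition \ref{procedure2}, and let $G$ be its group. The space $Y_{\widetilde\Delta}$ is Hausdorff, so the maps $X_\sigma\to Y_{\gamma_\sigma}$ glue together to an $H$-invariant equivariant map $p\colon X\to Y_{\widetilde\Delta}$.

Let $f\colon X\to Z$ be holomorphic, $H$-invariant and $T$-equivariant. On any quotient group to which $f|_T$ descends, the sets $\Omega_\varrho$ are invariant under all translations. So by Lemma \ref{basic}(iii), every face of an $f$-regular cone is $f$-regular. By \ref{rules}(a) and (b), the induction of the preceding proof applies to the steps (A) and (B$'$). Hence $f$ descends to $G$, and all cones of $\widetilde\Delta$ are $f$-regular. By Lemma \ref{basic}(ii), the descended map extends to all of $Y_{\widetilde\Delta}$. By density, the extension is equivariant and is the unique factorization of $f$ through $p$.

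If $H$ is a subtorus, then $Y_{\widetilde\Delta}$ is a toric variety and $p$ is toric. An $H$-invariant toric morphism $f\colon X\to Z$ is equivariant for the induced action of $T$ on $Z$. Its factorization through $p$ is a holomorphic extension of a homomorphism of tori. It is thus rational and holomorphic on a normal variety, hence a toric morphism. So $p$ is the toric quotient.
\end{proof}

\section{Categorical Quotients}

We first determine which faces can be missing. An {\it edge} of a cone is a one-dimensional face.

\begin{proposition}\label{edges}
A partial fan $\Sigma$ in $G$ is the partial quotient fan of some pair $(X,H)$ if and only if it contains all edges of its cones. One can then take for $X$ an open toric subvariety of an affine space, and for $H$ a subtorus if $G$ is an algebraic torus.
\end{proposition}

\begin{proof}
In a partial quotient fan, an edge of a cone $\gamma$ has the form $P(\varrho)$ with a ray $\varrho\in\Delta$. Since $P(\varrho^\circ)\subset\gamma_\varrho^\circ$, the cone $\gamma_\varrho$ is a face of $\gamma$, and it equals this edge.

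Conversely, let $\Sigma$ contain all edges. For each nonzero $\gamma\in\Sigma$, let $v_1,\dots,v_k$ be the primitive generators of its edges. Choose $u\in\gamma^\circ\cap N_G$ with $u-v_j\in\gamma^\circ$ for all $j$. Define a lattice $N$ and a surjection $P\colon N\to N_G$ as follows. For each pair $(\gamma,j)$ take two basis vectors, mapped to $v_j$ and $u-v_j$, and add further basis vectors mapped to generators of $N_G$. Let $\Delta$ be the fan generated by the two-dimensional coordinate cones of the pairs $(\gamma,j)$. Let $H$ be the kernel of the surjection $T\to G$ defined by $P$.

For fixed $\gamma$, the cones $\cone(v_j,u-v_j)$ all have $u$ in their relative interior. So steps (B) turn each of them into their sum $\gamma$. Steps (C) then turn the rays through the $u-v_j$ into $\gamma$. We have arrived at $\Sigma$, and no further step applies.
\end{proof}

Return to a fixed pair $(X,H)$ with partial quotient fan $\Sigma$ in $G$. Let $L\subset N^\RR$ be the span of the image of $\langle H\rangle$ in $T/K_T=N^\RR$, and let $d$ be its codimension. For a subtorus, $d=\dim T/H$. At the initialization we have $V_G=N^\RR/L$, and later $V_G$ is a quotient of this space. So the cones of $\Sigma$ have dimension at most $d$.

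If $H$ is finite, then no step applies, and $\Sigma$ is a fan. Otherwise $\langle H\rangle$ is not compact, and $d<\dim X$. The existence results of \cite{AH2} and \cite{A} now extend to holomorphic maps:

\begin{corollary}\label{exist}
A categorical quotient exists in each of the following cases.
\begin{enumerate}
\item $d\le2$ or $\dim X\le3$.
\item The image of the support $|\Delta|$ in $N^\RR/L$ is convex. This holds, for example, if $X$ is affine or complete.
\item $H$ is a subtorus, the toric quotient has dimension $\dim T/H$, and $|\Delta|$ is mapped onto the support of the quotient fan $\widetilde\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) follows from Proposition \ref{edges}. In the other cases it suffices to show $\ell(\gamma)\subset\ell(P(|\Delta|))$ for all $\gamma\in\Sigma$. For then, given a face $\varrho$ of $\gamma$, the set $\ell(\varrho^\circ)$ meets some $\ell(\gamma_\sigma^\circ)$. So $\gamma_\sigma$ is a face of $\gamma$, and it equals $\varrho$.

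In case (ii) the inclusion holds because $\gamma$ is generated by images of rays. In case (iii), the toric quotient factors through the germ $q$. Hence $G=T/H$, and for each lattice vector $v\in\gamma^\circ$ the curve $\lambda_v$ has a limit in the toric quotient. This gives $\gamma\subset|\widetilde\Delta|=P(|\Delta|)$.
\end{proof}

The bounds in (i) are sharp. For the fourfold of \cite[Section~5]{AH2} we have $d=3$, and $\Sigma$ consists of all faces of $\cone(e_1,e_2,e_3)$ except $\cone(e_1,e_3)$ and $\cone(e_2,e_3)$. In these dimensions, the equivariant quotient still detects the failure:

\begin{proposition}\label{three}
Suppose that $d\le3$ or $\dim X\le4$. Then $q\colon X\to Y_\Sigma$ is the equivariant quotient. Hence a categorical quotient exists if and only if the equivariant quotient is surjective.
\end{proposition}

\begin{proof}
We may assume $d\le3$. It suffices to show that the faces of the cones of $\Sigma$ form a fan. For then $Y_\Sigma$ is Hausdorff, and all these faces are $f$-regular for every equivariant $H$-invariant $f$, as in the proof of Theorem \ref{equiv}.

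So let $\varrho$ and $\varrho'$ be faces of $\gamma,\gamma'\in\Sigma$ such that $\ell(\varrho^\circ)$ meets $\ell(\varrho'^\circ)$. We must show $\varrho=\varrho'$. If $\varrho\in\Sigma$, then $\varrho$ is a face of $\gamma'$ and hence equals $\varrho'$. The case $\varrho'\in\Sigma$ is symmetric. If neither lies in $\Sigma$, then by Proposition \ref{edges} both have dimension two, and $\gamma$, $\gamma'$ and $V_G$ have dimension three.

Suppose that $\ell(\varrho)$ and $\ell(\varrho')$ span different planes. Near a common relative interior point, $\ell(\gamma)$ and $\ell(\gamma')$ are half spaces bounded by these planes, so their interiors meet. This forces $\gamma=\gamma'$ and $\varrho=\varrho'$, a contradiction.

So the planes agree. The edges of $\varrho$ lie in $\Sigma$. By the case already settled, their images miss $\ell(\varrho'^\circ)$, and the same holds with $\varrho$ and $\varrho'$ interchanged. Hence $\ell(\varrho)=\ell(\varrho')$. By that case once more, $\varrho$ and $\varrho'$ have the same edges.
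\end{proof}

Both conclusions of this proposition fail for $d=4$ and $\dim X=5$.

\begin{example}\label{fivefold}
Consider the following vectors of $\ZZ^4$:
$$\begin{array}{llll}
a=e_1,& b=e_2,& c=e_4,& u_1=(2,1,1,2),\\
a'=e_3,& b'=e_1+e_2-e_3,& c'=-e_4,& u_2=(-2,-3,1,-1).
\end{array}$$
Put $\gamma:=\cone(a,b,c)$, $\gamma':=\cone(a',b',c')$ and $\delta:=\cone(u_1,u_2)$. These three cones are smooth. The first two meet in the ray through $v:=a+b=a'+b'$. They lie in the hyperplanes $x_3=0$ and $x_1=x_2$ respectively, whereas $x_3>0$ and $x_1>x_2$ hold on $\delta\setminus\{0\}$. It follows that the five smooth cones
$$\cone(a,c),\quad\cone(b,a+c+e_5),\quad\cone(a',c'),\quad\cone(b',a'+c'+e_5),\quad\delta$$
in $\ZZ^5=\ZZ^4\oplus\ZZ e_5$ meet pairwise only in the origin. They define a smooth toric fivefold $X$. Let $H\cong\CC^*$ be the subtorus belonging to $e_5$.

\medskip

{\it Holomorphic maps.}\enspace Step (C) replaces the ray through $a+c$ by $\cone(a,c)$, and step (B) replaces $\cone(b,a+c)$ by $\gamma$. The same happens for the primed vectors. Then the loop stops, with $G=T/H$. The partial fan $\Sigma$ consists of all faces of $\gamma$, $\gamma'$ and $\delta$ except
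$$\cone(a,b),\quad\cone(b,c),\quad\cone(a',b'),\quad\cone(b',c').$$
The first and the third of these cross along $v$. By Theorem \ref{fanversion}, there is an invariant holomorphic map from $X$ to a four-dimensional complex manifold which separates the $H$-orbits in $T$, and there is no categorical quotient among complex spaces.

\medskip

{\it Regular maps.}\enspace We show that every $H$-invariant regular map $f\colon X\to Z$ to a variety is constant. So the map to a point is categorical among varieties, and in particular it is the toric quotient.

View $f$ as a regular map on $G$. Let $\varrho$ be a strictly convex cone. If the rational map $f\colon Y_\varrho\dashrightarrow Z$ is defined at the generic point of $O_\varrho$, denote the image of that point in the scheme $Z$ by $z_\varrho$. A rational map on a normal variety is regular wherever it extends holomorphically. So $z_\varrho$ is defined for all $\varrho\in\Sigma$, and hence for all their faces. For a lattice vector $w\in\varrho^\circ$, the generic point of $O_\varrho$ is the centre of the monomial valuation given by $w$. Since $Z$ is separated, $z_\varrho$ depends only on $w$.

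Let $W$ be an affine open neighbourhood of $z_\gamma$. It contains $z_{\cone(a,b)}$, which equals $z_{\cone(a',b')}$. For $\varphi\in\mathcal O(W)$, write $\varphi\circ f=h_1/h_2$ with coprime Laurent polynomials. Call an exponent $m$ of $h_2$ {\it $\varrho$-minimal} if all exponents of $h_1$ and $h_2$ lie in $m+\varrho^\vee$. If such an exponent exists, then $\varphi\circ f$ is regular at the generic point of $O_\varrho$. For smooth $\varrho$ the converse holds, as one sees by writing $\varphi\circ f$ in lowest terms in the factorial coordinate ring of $Y_\varrho$.

So there are a $\gamma$-minimal exponent $m$ and a $\cone(a',b')$-minimal exponent $m'$. Both minimize the pairing with $v$. Thus $m-m'$ is nonnegative on $a'$ and $b'$ and vanishes on their sum, so it vanishes on both. It follows that $m$ is minimal for the strictly convex cone
$$\gamma_+:=\gamma+\cone(a',b')=\{x;\ x_1,\ x_2,\ x_1+x_3,\ x_2+x_3,\ x_4\ge0\}.$$
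This applies to every $\varphi$, so $z_{\gamma_+}$ is defined and lies in $W$. It is a closed point, because $\dim\gamma_+=4$.

Both $u_1$ and $-u_2$ lie in $\gamma_+^\circ$. Hence $z_{\cone(u_1)}=z_{\gamma_+}$, and its specialization $z_\delta$ is the same point of $W$. So for each $\varphi$ there is a $\delta$-minimal exponent $m''$. The difference $m''-m$ lies in $\gamma_+^\vee$ and vanishes on $u_1$, whence $m''=m$. Therefore $m$ is minimal for $\gamma_++\delta=\RR^4$, which means that $\varphi\circ f$ is constant. Thus $f$ is constant.
\end{example}

\end{document}
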